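# Mean field games with Lévy noise: unbounded variation is the regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirant and Goffi proved that fractional mean field games have classical solutions when the diffusion has order $2s>1$. We show that the threshold is the variation of the noise rather than its order. An arbitrary Lévy noise excludes shocks, for every orientation of the torus, if and only if all its one-dimensional projections have unbounded variation. Under a scale-by-scale version of this condition all solutions are smooth. This covers every nondegenerate 1-stable noise, however singular or asymmetric, and logarithmically supercritical noises. The Hamiltonian need not be convex or separable. In the setting of Cirant and Goffi, classical solvability for all data holds exactly when $s\ge1/2$, and short-time uniqueness holds for every $s$.

## 1. Introduction

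Let $\mathcal P$ be the set of probability measures on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with the Kantorovich distance $\mathbf d_1$. On $[0,T]\times\mathbb T^d$ we study

$$
\begin{cases}
-\partial_tu-Lu+H(x,Du,m(t))=0, & u(T)=G(\cdot,m(T)),\\
\partial_tm-L^*m-\operatorname{div}\big(m\,D_pH(x,Du,m(t))\big)=0, & m(0)=m_0\in\mathcal P.
\end{cases}\tag{1}
$$

Here $L$ is the generator of a Lévy process:

$$
Lf=b_0\cdot Df+\sum_{i=1}^d\partial_{\sigma_i}^2f+\int\big(f(\cdot+z)-f-\mathbf 1_{|z|\le1}\,z\cdot Df\big)\,\nu(dz),
$$

where $b_0,\sigma_i\in\mathbb R^d$, $\nu\ge0$ and $\int\min(1,|z|^2)\,\nu(dz)<\infty$.

### 1.1 Previous results

Cirant and Goffi [CG] treat $L=-(-\Delta)^s$, $G=u_T$ and $H=H_0(x,p)-F[m](x)$ with $H_0$ convex. They obtain classical solutions and short-time uniqueness for $s>1/2$. For $s\le1/2$ they obtain weak solutions.

Ersland and Jakobsen [EJ] and Jakobsen and Rutkowski [JR] extend the classical theory to large classes of Lévy operators, always of order strictly greater than one. The lower-order theory in [CJK] concerns a different model, in which players control the time change of the noise. I know of no result giving classical solutions of (1) for general large data at order one or below.

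More is known for a single equation.

- For $L=-(-\Delta)^{1/2}$, Silvestre [S] proved $C^{1,\alpha}$ regularity for Hamilton–Jacobi equations with nonconvex Hamiltonians. Constantin and Vicol [CV] proved smoothness for $|p|^2/2$ by another method. The Hölder estimate behind [S] was extended in [SS] to irregular kernels with two-sided bounds of a fixed order.
- The fractal Burgers equation develops singularities for $s<1/2$ [ADV, KNS].
- Dabkowski, Kiselev, Silvestre and Vicol [DKSV] found the sharp condition for the one-dimensional Burgers equation. For smooth symmetric kernels satisfying monotonicity and growth conditions, global smoothness holds exactly when $\int_{|z|\le1}|z|\,\nu(dz)=\infty$.

### 1.2 Results

For an integer $k\ge2$ we use the following assumption.

**(A$_k$)** $H$ and $G$ are continuous. Uniformly in $\mu\in\mathcal P$, $G(\cdot,\mu)$ is bounded in $C^k$, and $H(\cdot,\cdot,\mu)$ is bounded in $C^k$ on compact sets. For some $\lambda,C_0\ge0$,

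$$
|D_xH|\le\lambda\,(p\cdot D_pH-H)+C_0(1+|p|).\tag{2}
$$

Condition (2) serves only to bound $Du$. With $\lambda=0$ it allows $H_0(p)-F(x,\mu)$ for every $H_0\in C^k$.

A *solution* of (1) is a pair $(u,m)$ with the following properties:

- $u$ is a continuous viscosity solution of the first equation, uniformly Lipschitz in $x$;
- $u(t,\cdot)$ is differentiable $m(t)$-a.e. for a.e. $t$;
- $m\in C([0,T];\mathcal P)$ solves the second equation in distributions.

The vanishing viscosity limits of [CG] are solutions in this sense. A solution is *shock-free* if $Du$ exists and is continuous on $[0,T]\times\mathbb T^d$.

The next condition says that every one-dimensional projection of the noise has unbounded variation.

**(UV)** For every unit vector $e$, either $\sigma_i\cdot e\ne0$ for some $i$, or $\int_{|z|\le1}|z\cdot e|\,\nu(dz)=\infty$.

**Theorem 1 (shocks).**

(a) *Assume (UV) and (A$_2$). For all $T$ and $m_0$, system (1) has a solution, and every solution is shock-free.*

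(b) *Let $G=N\cos2\pi x_1$ and $H=\frac12|p|^2-F(x,\mu)$, with $F$ continuous and bounded in $C^2_x$. Assume one of the following:*

- *(i) all $\sigma_i$ vanish and $\int_{|z|\le1}|z|\,\nu(dz)<\infty$;*
- *(ii) (UV) fails for $e=e_1$, and $F$ does not depend on $x_2,\dots,x_d$.*

*Then for every $T>0$ there is $N_0$ such that (1) has no shock-free solution for any $N\ge N_0$ and any $m_0$.*

Thus (UV) is necessary and sufficient for $L$ and all its rotations to exclude shocks.

For smoothness we ask that some of the small jumps be spread along segments. Put $r_j=2^{-j}$ for $j\ge0$.

**(S)** There are $\kappa>0$, numbers $a_j\ge0$, and random segments $[Y_j,Y_j+\Theta_j]$ in the closed unit ball with $\mathbb E\,\Theta_j\Theta_j^{\mathsf T}\ge\kappa I$, such that

$$
\nu\ge\sum_ja_j\pi_j\qquad\text{and}\qquad\sum_jr_ja_j=\infty .
$$

Here $\pi_j$ is the law of $Z_j=r_j(Y_j+\tau\Theta_j)$, with $\tau$ uniform on $[0,1]$ and independent of $(Y_j,\Theta_j)$.

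Condition (S) requires no density, symmetry, scaling or upper bound. It implies (UV), because $\mathbb E|e\cdot Z_j|\ge\frac14r_j\,\mathbb E|e\cdot\Theta_j|\ge\kappa r_j/8$.

**Theorem 2 (smoothness).** *Assume (S) and (A$_2$), and let $(u,m)$ be any solution of (1).*

(a) *If (A$_k$) holds and $m_0\in W^{k-2,\infty}$, then $u(t)$ is bounded in $W^{k,\infty}$ and $m(t)$ in $W^{k-2,\infty}$. If $k\ge5$, then $u$ and $m$ are $C^1$ in $t$ and $C^2$ in $x$, and solve (1) classically.*

(b) *Suppose $\liminf r_ja_j>0$ and $0<\alpha<1$. Suppose that, uniformly in $\mu$, $G$ is bounded in $C^{2+\alpha}$ and $D_pH$ is locally bounded in $C^{1+\alpha}$. If $m_0\in C^{1+\alpha}$, then $u(t)$ is bounded in $C^{2+\alpha}$ and $m(t)$ in $C^{1+\alpha}$.*

*These spatial bounds depend on $L$ only through $\kappa$ and $(a_j)$.*

**Theorem 3 (short time).** *Assume (A$_2$), and let $D_xH$, $D_pH$ and $D_xG$ be Lipschitz in $\mu$, locally uniformly in $(x,p)$. There is $T_*>0$, depending only on $d,H,G$, such that (1) has exactly one solution for every $T\le T_*$, every $m_0$ and every Lévy operator $L$.*

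**Corollary 4.** *Let all $\sigma_i$ vanish. Suppose that on the unit ball $\nu$ is bounded above and below by positive multiples of*

$$
E\mapsto\int_{S^{d-1}}\int_0^1\mathbf 1_E(r\theta)\,\ell(r)\,dr\,\Sigma(d\theta).
$$

*Here $\Sigma$ is a probability measure not supported in a proper linear subspace, and $r^{-q}\ell(r)$ is nonincreasing for some $q\ge0$. Then (1) has a classical solution for all $T$, all data satisfying (A$_5$) and all $m_0\in C^3$ if and only if $\int_0^1r\,\ell(r)\,dr=\infty$.*

The positive case includes $-\sum_i(-\partial_i^2)^{1/2}$, one-sided 1-stable noise, normal inverse Gaussian noise, and $\ell(r)=r^{-2}\log(e/r)^{-a}$ for $0\le a\le1$.

For the setting of [CG] we need only the following consequences of its hypotheses:

- $H_0\in C^3$, $\;p\cdot D_pH_0-H_0\ge c|p|^\gamma-C$ with $c>0$, and $|D^2_{xx}H_0|\le C(1+|p|^\gamma)$;
- $F:\mathcal P\to C^{2+\alpha}$ is Lipschitz, $u_T\in C^{2+\alpha}$ and $m_0\in C^{1+\alpha}$.

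**Corollary 5.** *Under these hypotheses, let $L=-(-\Delta)^s$.*

(a) *For $s=1/2$ a solution exists and every solution is classical: $\partial_tu$, $\partial_tm$, $(-\Delta)^su$ and $(-\Delta)^sm$ are Hölder continuous in $(t,x)$.*

(b) *For every $s<1/2$, $T$, $F$ and $m_0$, and with $H_0=|p|^2/2$, there is an analytic $u_T$ for which no solution is shock-free.*

(c) *For small $T$, independent of $s\in(0,1)$, the solution is unique.*

### 1.3 What is new

The main results are Theorems 1 and 2. To my knowledge they are new even for the uncoupled Hamilton–Jacobi equation. They carry the threshold of [DKSV] to every dimension, to nonconvex Hamiltonians, and to singular and asymmetric Lévy measures. Corollary 5(a) alone could also be approached through [S], but the general theorems lie outside the scope of [S, SS].

Our auxiliary functions are of Bernstein type; see [CDV] for other nonlocal versions of that method. The new steps are to apply the method to Taylor remainders of $u$ (Section 3) and to localize it to blocks of scales (Lemma 10). The last step of Proposition 11 adapts the "only small shocks" argument of [CV]. The fixed-point scheme goes back to [LL], and the contraction argument for Theorem 3 is standard.

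The second derivative estimate is false under (UV) alone (Remark 16). I do not know whether (UV) alone gives smooth solutions for $C^\infty$ data.

## 2. Preliminaries

Fix $\mu\in C([0,T];\mathcal P)$. Put $h(t,x,p)=H(x,p,\mu(T-t))$ and $g=G(\cdot,\mu(T))$. After time reversal, the first equation of (1), with $\mu$ in place of $m$, becomes

$$
\partial_tu-Lu+h(t,x,Du)=0,\qquad u(0)=g.\tag{3}
$$

We assume (A$_2$) throughout Sections 2–5. All constants are independent of $\mu$.

We write $\|\cdot\|$ for the supremum norm in $(t,x)$, and $\delta_zf=f(\cdot+z)-f$. Gaussian mollification in $x$ is denoted by $f^\rho=e^{\rho^2\Delta}f=\varphi_\rho*f$. A function of $(t,x)$ is *smooth* if it lies in $C^1([0,T];C^l)$ for all $l$. Tensors carry the Euclidean norm.

Let $\mathcal L=\partial_t+b\cdot D-L-\epsilon\Delta$, with $b$ continuous and $\epsilon\ge0$. If a smooth $Q$ attains its maximum over $[0,t_0]\times\mathbb T^d$ at a point with $t>0$, then $\mathcal LQ\ge0$ there. For smooth vector-valued $f$,

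$$
\mathcal L|f|^2\le2f\cdot\mathcal Lf-\Gamma(f),\qquad
\Gamma(f):=2\sum_i|\partial_{\sigma_i}f|^2+\int|\delta_zf|^2\,\nu(dz),\tag{4}
$$

with equality if $\epsilon=0$. By convexity, $\mathcal L\sqrt{\eta+|f|^2}\le|\mathcal Lf|$ for $\eta>0$. Hence

$$
|\mathcal Lf|\le A|f|+B\quad\Longrightarrow\quad\|f\|\le e^{AT}\big(\|f(0)\|+BT\big).\tag{5}
$$

**Lemma 6.** *Let $u$ and $Du$ be continuous. Then $u$ solves (3) in the viscosity sense if and only if it does so in distributions. In that case $u^\rho$ solves (3) classically up to errors tending uniformly to $0$ as $\rho\to0$, and $u$ is the only continuous viscosity solution.*

*Proof.* Let $u$ be a distributional solution. Then $u^\rho$ is smooth, and its error in the equation is $h(t,x,Du^\rho)-[h(t,\cdot,Du)]^\rho$. This tends uniformly to $0$, so $u$ is a viscosity solution by stability.

Let $\tilde u$ be another viscosity solution. If the error is less than $\eta$ in absolute value, the subsolution inequality forces $\tilde u-u^\rho-\eta t$ to attain its maximum at $t=0$. Letting $\rho\to0$ and $\eta\to0$ gives $\tilde u\le u$. The reverse inequality is symmetric.

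Conversely, a viscosity solution with continuous gradient is a viscosity solution of the linear equation $\partial_tw-Lw=f$, where $f=-h(t,x,Du)$ is continuous. Duhamel's formula gives a continuous distributional solution $w$ with $w(0)=g$. Comparing $u$ with $w^\rho$ as above gives $u=w$. ∎

Let $h_n$ and $g_n$ be mollifications of $h$ in $(x,p)$ and of $g$ in $x$, by kernels supported in a ball of radius $1/n$.

**Lemma 7.** *For large $n$, problem (3) with data $(L+\frac1n\Delta,h_n,g_n)$ has a smooth solution $u_n$. It satisfies $\|Du_n\|\le R$, with $R$ independent of $n$ and $L$.*

*If the functions $Du_n(t,\cdot)$ have a common modulus of continuity, then $(u_n,Du_n)$ converges uniformly to $(u,Du)$, where $u$ is the unique viscosity solution of (3).*

*Proof.* Put

$$
K=\|g\|+T\big(\|h(\cdot,\cdot,0)\|+1\big),\qquad R=e^{2(C_0+1)T}\big(1+\|Dg\|+2\lambda K\big),
$$

taking suprema over $\mu$ in the norms. For large $n$, $h_n$ satisfies (2) on $\{|p|\le R+1\}$ with $C_0+1$ in place of $C_0$. Multiply $h_n$ by a smooth compactly supported function of $p$ equal to $1$ on that set.

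The semigroup $e^{tL}e^{t\Delta/n}$ maps $C^l$ to $C^{l+1}$ with norm at most $C_n(1+t^{-1/2})$. The usual contraction and bootstrap in Duhamel's formula therefore give a global smooth solution $u_n$ of the truncated problem. The maximum principle gives $\|u_n\|\le K$.

Take $b=D_ph_n(t,x,Du_n)$ and $\epsilon=1/n$. Then

$$
\mathcal Lu_n=Du_n\cdot D_ph_n-h_n,\qquad\mathcal LDu_n=-D_xh_n .
$$

As long as $|Du_n|\le R+1$, the function $Q=\sqrt{1+|Du_n|^2}+\lambda(K-u_n)$ thus satisfies $\mathcal LQ\le2(C_0+1)Q$. Hence $|Du_n|\le Q\le R$, and the truncation is never reached.

The equation bounds $\partial_tu_n^\rho$ and $\partial_tDu_n^\rho$ by constants depending on $\rho$ but not on $n$. A common spatial modulus for $Du_n$ therefore makes $(u_n,Du_n)$ equicontinuous in $(t,x)$. Every limit point is a distributional solution with continuous gradient, and Lemma 6 applies. ∎

In Sections 3 and 4 we estimate $u_n$ uniformly in $n$ and drop the index. We write $v=Du$, and take $b=D_ph(t,x,v)$ and $\epsilon=1/n$ in $\mathcal L$. Differentiating the equation gives

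$$
\mathcal Lv=-D_xh,\qquad|\mathcal LD^2u|\le C(1+|D^2u|^2).\tag{6}
$$

## 3. Continuity of the gradient

Consider the Taylor remainder

$$
J_z=\delta_zu-z\cdot v .
$$

Subtract the equations at $x+z$ and $x$, and use (6). This gives

$$
\mathcal LJ_z=-\big[h(t,x+z,v+\delta_zv)-h(t,x,v)-D_xh\cdot z-D_ph\cdot\delta_zv\big].
$$

The bracket is a Taylor remainder of $h$. If $\Lambda$ bounds the Hessian of $h$ in $(x,p)$ on $\{|p|\le R\}$, then

$$
|\mathcal LJ_z|\le\Lambda\big(|\delta_zv|^2+|z|^2\big).\tag{7}
$$

The first term on the right is exactly what $\Gamma(v)$ controls.

**Proposition 8.** *For every Lévy operator,*

$$
\int_{|z|\le1}|J_z(t,x)|\,\nu(dz)+\sum_i|\partial_{\sigma_i}^2u(t,x)|\le C.\tag{8}
$$

*Under (UV), $v(t,\cdot)$ has a modulus of continuity independent of $t$, $n$ and $\mu$.*

*Proof.* Fix a Borel function $\theta(z)$ with $|\theta|\le1$, and put

$$
Q=\int_{|z|\le1}\theta(z)J_z\,\nu(dz)+\Lambda|v|^2 .
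$$

This function is smooth, because $J_z$ and its derivatives are $O(|z|^2)$. By (4), (6) and (7),

$$
\mathcal LQ\le\Lambda\int_{|z|\le1}|z|^2\,\nu(dz)+2\Lambda|v||D_xh|\le C .
$$

Also $Q(0)\le C$, since $g$ is bounded in $C^2$. So $Q\le C$ everywhere, with $C$ independent of $\theta$. Given $(t,x)$, the choice $\theta(z)=\operatorname{sign}J_z(t,x)$ bounds the integral in (8).

Next take $z=r\sigma_i$ in (7), divide by $r^2$ and let $r\to0$. We get $|\mathcal L\partial_{\sigma_i}^2u|\le2\Lambda(|\partial_{\sigma_i}v|^2+|\sigma_i|^2)$. The same argument with $Q=\pm\partial_{\sigma_i}^2u+\Lambda|v|^2$ completes the proof of (8). In particular $|J_{r\sigma_i}|\le Cr^2$.

For $0<r<1$, let $\nu_r$ be the restriction of $\nu$ to $\{r<|z|\le1\}$, plus a mass $r^{-2}$ at each point $r\sigma_i$. This is a finite measure, and $\int|J_z|\,d\nu_r\le C$ uniformly in $r$. At any fixed time, the definition of $J_z$ gives

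$$
|z\cdot(v(x)-v(y))|\le2R|x-y|+|J_z(x)|+|J_z(y)| .
$$

Integrating against $\nu_r$, we obtain

$$
\Psi(r)\,|v(x)-v(y)|\le2R\,\nu_r(\mathbb R^d)\,|x-y|+C,\qquad\Psi(r):=\min_{|e|=1}\int|z\cdot e|\,d\nu_r .
$$

Under (UV), the continuous functions $e\mapsto\int|z\cdot e|\,d\nu_r$ increase to $+\infty$ as $r\downarrow0$. By compactness of the sphere, $\Psi(r)\to\infty$. Choosing first $r$ and then $|x-y|$ small gives the modulus. ∎

## 4. The second derivative estimate

Assume (S), and put $\varepsilon_j=r_ja_j$. Up to the end of Proposition 11, constants depend only on $d$, $\kappa$, $T$ and the bounds in (A$_2$).

### 4.1 Averaging along the jumps

Let $\chi(\tau)=6\tau(1-\tau)$ and $\Xi_j=(\mathbb E\,\Theta_j\Theta_j^{\mathsf T})^{-1}\Theta_j$, so that $|\Xi_j|\le2/\kappa$. For a vector field $w$ define

$$
P_jw(x)=\mathbb E\big[\chi(\tau)\,\Xi_j\,\big(\Theta_j\cdot w(x+Z_j)\big)\big].
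$$

The operator $P_j$ fixes constant fields and commutes with derivatives.

**Lemma 9.** *Let $w$ be a smooth vector field and $f$ a smooth function, and put $o_j(f)=\sup_{|z|\le r_j}\|\delta_zDf\|$. Then*

$$
|P_jw-w|^2\le C\int|\delta_zw|^2\,d\pi_j,\tag{9}
$$

$$
P_jDf-Df=-r_j^{-1}\,\mathbb E\big[\chi'(\tau)\,\Xi_j\,(\delta_{Z_j}f-Z_j\cdot Df)\big],\tag{10}
$$

$$
|DP_jDf|\le C_1\frac{o_j(f)}{r_j},\qquad
\Gamma(D^2f)\ge c_0\,a_j\Big(|D^2f|-C_1\frac{o_j(f)}{r_j}\Big)_+^2 .\tag{11}
$$

*Proof.* Since $P_j$ fixes constants, (9) follows from Cauchy–Schwarz.

We have $\Theta_j\cdot Df(x+Z_j)=r_j^{-1}\partial_\tau f(x+Z_j)$ and $\chi(0)=\chi(1)=0$. Integration by parts in $\tau$ gives

$$
P_jDf(x)=-r_j^{-1}\,\mathbb E\big[\chi'(\tau)\,\Xi_j\,f(x+Z_j)\big]
$$

for every $f\in C^1(\mathbb R^d)$. Applying this to $f$ minus its tangent plane at $x$ gives (10). Differentiating it and using $\mathbb E[\chi'(\tau)\Xi_j]=0$ gives the first bound in (11).

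Finally, (9) with $w=\partial_iDf$, summed over $i$, gives $a_j|D^2f-DP_jDf|^2\le C\,\Gamma(D^2f)$. The second bound in (11) follows. ∎

For the solution $u$ define

$$
\omega_j=r_j+o_j(u),\qquad w_j=P_jv-v,\qquad\gamma_j=\int|\delta_zv|^2\,d\pi_j .
$$

The numbers $\omega_j$ are positive and decreasing, and $\omega_0\le1+2R$. Also $\gamma_j+r_j^2\le\omega_j^2$. Lemma 9 and (7) give

$$
|w_j|^2\le C\gamma_j,\qquad|w_j(0)|\le Cr_j,\qquad
|\mathcal Lw_j|\le C\frac{\gamma_j+r_j^2}{r_j},\qquad|DP_jv|\le C\frac{\omega_j}{r_j}.\tag{12}
$$

### 4.2 Blocks of scales

**Lemma 10.** *Let $M\ge1$ and $I=\{j_1,\dots,j_2\}$. If $\varepsilon_j\le M\omega_{j_1}$ for all $j\in I$, then*

$$
\omega_{j_2}\sum_{j\in I}\varepsilon_j\le CM\omega_{j_1}^2,
$$

*with $C$ independent of $M$ and $I$.*

*Proof.* Write $\omega=\omega_{j_1}$, $r=r_{j_1}$ and $w=w_{j_1}$. Note that $r\le\omega$. With all sums taken over $I$, put

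$$
K=\sum\varepsilon_jw_j,\qquad\gamma=\sum a_j\gamma_j,\qquad V=\sum a_jr_j^2=\sum\varepsilon_jr_j\le2M\omega r .
$$

By (12) and Cauchy–Schwarz,

$$
|K|^2\le CV\gamma,\qquad|K(0)|\le CV\le CM\omega^2,\qquad|\mathcal LK|\le C_2(\gamma+V).\tag{13}
$$

The last bound in (12) gives $|\delta_zw|^2\ge\frac12|\delta_zv|^2-C\omega^2|z|^2/r^2$. Integrating against $\sum a_j\pi_j\le\nu$, we find

$$
\Gamma(w)\ge\frac\gamma2-C\frac{\omega^2V}{r^2}\ge\frac\gamma2-CM\frac{\omega^3}r .
$$

Moreover $|w||\mathcal Lw|\le C\omega^3/r$ and $V\le2M\omega^3/r$. So for each unit vector $e$, the function

$$
Q=e\cdot K+2(C_2+1)|w|^2
$$

satisfies, by (4),

$$
\mathcal LQ\le-\gamma+CM\omega^3/r .
$$

Consider a maximum point of $Q$. If it has $t>0$, then $\gamma\le CM\omega^3/r$ there, and (13) gives $|K|^2\le CM^2\omega^4$ there. If it has $t=0$, then (13) gives the same bound directly. Since $|w|\le C\omega$, in both cases $\max Q\le CM\omega^2$. As $e\cdot K\le Q$ and $e$ is arbitrary,

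$$
\|K\|\le CM\omega^2 .
$$

Now use the identity

$$
\Big(\sum\varepsilon_j\Big)v=\sum\varepsilon_jP_jv-K .
$$

By (12), the sum on the right has Lipschitz constant at most $CM\omega^2\sum r_j^{-1}\le CM\omega^2/r_{j_2}$. Hence $(\sum\varepsilon_j)\,o_{j_2}(u)\le CM\omega^2$. Finally $(\sum\varepsilon_j)\,r_{j_2}\le V\le2M\omega^2$. Adding these two inequalities proves the lemma. ∎

**Proposition 11.** *There is a constant $C_*$ such that*

$$
\sum_{j\le j_*}\varepsilon_j>C_*\quad\Longrightarrow\quad\|D^2u\|\le\max_{j\le j_*}a_j .
$$

*In particular, under (S), $D^2u$ is bounded uniformly in $n$ and $\mu$.*

*Proof.* Let $M\ge1$ be a constant to be fixed in Step 2.

*Step 1: at some scale the noise dominates.* Suppose that $\varepsilon_j\le M\omega_j$ for all $j\le j_*$. Split $\{0,\dots,j_*\}$ into the intervals

$$
I_l=\{j\le j_*:\ 2^{-l-1}\omega_0<\omega_j\le2^{-l}\omega_0\},\qquad l\ge0 .
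$$

Lemma 10 applies to each nonempty $I_l$ and gives $\sum_{I_l}\varepsilon_j\le CM2^{-l}\omega_0$. Summing over $l$ gives $\sum_{j\le j_*}\varepsilon_j\le C_3M$, with $C_3$ independent of $M$.

Set $C_*=C_3M$. If $\sum_{j\le j_*}\varepsilon_j>C_*$, there must therefore be $j\le j_*$ with

$$
1\le\frac{\omega_j}{r_j}<\frac{a_j}M .\tag{14}
$$

*Step 2: one such scale suffices.* Let $W=D^2u$. Wherever $|W|\ge1$, inequalities (4), (6), (11) and (14) give

$$
\mathcal L|W|^2\le C_4|W|^3-c_0a_j\big(|W|-C_1a_j/M\big)_+^2 .
$$

Put $\eta=\min(1,c_0/(8C_4))$. Fix $M$ so large that $C_1/M\le\eta/2$ and $\eta M\ge1+\sup_\mu\|D^2g\|$. By (14), $\eta a_j>1+\|W(0)\|$.

If $|W|$ reached the value $\eta a_j$, then at a first point where it did so we would have

$$
0\le\mathcal L|W|^2\le\eta^2a_j^3\,(C_4\eta-c_0/4)<0 .
$$

Hence $|W|<\eta a_j\le a_j$ everywhere. ∎

### 4.3 A Schauder estimate

The next lemma is needed only for Theorem 2(b). Its proof follows Trudinger's mollification method [T]. Let $[\cdot]_\alpha$ denote the spatial Hölder seminorm, maximized over $t$, where $0<\alpha<1$.

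**Lemma 12.** *Assume (S) with $\liminf\varepsilon_j>0$. Let $f$ be smooth with $\mathcal Lf=\zeta$, where $b$ is now any continuous field with $[b]_\alpha<\infty$. Then*

$$
[Df]_\alpha\le CE,\qquad E:=[Df(0)]_\alpha+[\zeta]_\alpha+(1+[b]_\alpha)\|Df\|,
$$

*with $C$ depending only on $d$, $\alpha$, $\kappa$ and $(a_j)$.*

*Proof.* Put $X=[Df]_\alpha$ and $X'=\sup_\rho\rho^{1-\alpha}\|D^2f^\rho\|$, the supremum being over dyadic $\rho\le1$.

Since $f^{2\rho}=e^{3\rho^2\Delta}f^\rho$, we have $\|Df^{2\rho}-Df^\rho\|\le CX'\rho^\alpha$. Telescoping gives $\|Df-Df^\rho\|\le CX'\rho^\alpha$. So $|\delta_zDf|\le CX'(\rho^\alpha+|z|\rho^{\alpha-1})$. Taking $\rho$ comparable to $|z|$ gives $X\le CX'$.

For $W=D^2f^\rho$ we have

$$
\mathcal LW=D^2\varphi_\rho*\zeta+\int D^2\varphi_\rho(y)\,\big(b(x)-b(x-y)\big)\cdot Df(x-y)\,dy,
$$

so $|\mathcal LW|\le CE\rho^{\alpha-2}$. Choose $j_0$ and $c>0$ with $a_j\ge c/r_j$ for $j\ge j_0$. Let $\rho=2^{-l}r_j$, with $j\ge j_0$ and $l\ge1$.

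If $|W|$ is maximal at $t=0$, then $\|W\|\le CE\rho^{\alpha-1}$. Otherwise (4) and (11) give, at a maximum point,

$$
r_j^{-1}\big(|W|-C_1Xr_j^{\alpha-1}\big)_+^2\le CE\rho^{\alpha-2}|W| .
$$

This implies $\|W\|\le2C_1Xr_j^{\alpha-1}+CEr_j\rho^{\alpha-2}$. In both cases

$$
\rho^{1-\alpha}\|W\|\le C2^{-l(1-\alpha)}X+C2^lE .
$$

For the finitely many remaining dyadic $\rho\le1$, use $\|W\|\le C\|Df\|/\rho$. Altogether $X\le C2^{-l(1-\alpha)}X+C_lE$. Now fix $l$ large. ∎

## 5. Proofs of Theorems 1(a), 2 and 3

We return to the original direction of time. Consider

$$
\partial_tm-L^*m-\operatorname{div}(bm)=0,\qquad m(0)=m_0.\tag{15}
$$

**Lemma 13.** *Let $b$ be continuous.*

(a) *Equation (15) has a distributional solution in $C([0,T];\mathcal P)$. Every such solution satisfies $\mathbf d_1(m(t),m(t'))\le C|t-t'|^{1/2}$, with $C$ depending only on $L$ and a bound for $\|b\|$.*

(b) *Suppose $b$ is $B$-Lipschitz in $x$. Let $m$ and $\tilde m$ solve (15) with drifts $b$ and $\tilde b$, where $\tilde b$ is continuous. Then $\mathbf d_1(m(t),\tilde m(t))\le te^{Bt}\|b-\tilde b\|$. In particular $m$ is unique.*

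(c) *If $b(t)$ is bounded in $W^{l+1,\infty}$ and $m_0\in W^{l,\infty}$, where $l\ge0$, then $m(t)$ is bounded in $W^{l,\infty}$, independently of $L$.*

*Proof.* First let $b$ and $m_0$ be smooth in $x$. Add $\frac1n\Delta$ to $L^*$, solve by Duhamel's formula, and write the equation as

$$
\partial_tm-b\cdot Dm-L^*m-\tfrac1n\Delta m=m\operatorname{div}b.\tag{16}
$$

Differentiation and (5) give the bounds in (c), uniformly in $n$. Letting $n\to\infty$ gives a smooth solution of (15). It is nonnegative by the maximum principle and has mass one.

Now test any solution of (15) with $\phi^\rho$, where $\phi$ is 1-Lipschitz and $\rho\le1$. This gives $\mathbf d_1(m(t),m(t'))\le C\rho+C|t-t'|/\rho$, and hence the Hölder bound. Existence for general data follows by mollifying $b$ and $m_0$ and applying the Arzelà–Ascoli theorem. This proves (a).

For (b), fix $t$ and a smooth 1-Lipschitz function $\phi_0$. As above, the backward problem $\partial_t\phi+L\phi-b^\rho\cdot D\phi=0$ on $[0,t]$, with $\phi(t)=\phi_0$, has a smooth solution. By (5), $\|D\phi\|\le e^{Bt}$. Testing both equations with $\phi$ gives

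$$
\int\phi_0\,d(m-\tilde m)(t)=\int_0^t\!\!\int(b^\rho-b)\cdot D\phi\,dm-\int_0^t\!\!\int(b^\rho-\tilde b)\cdot D\phi\,d\tilde m .
$$

Letting $\rho\to0$ proves (b). By uniqueness, $m$ is the limit of the solutions with mollified data, which proves (c). ∎

**Proof of Theorem 1(a).** By Proposition 8 and Lemma 7, each $\mu\in C([0,T];\mathcal P)$ determines a unique viscosity solution $u_\mu$ of the first equation of (1). The family $(u_\mu,Du_\mu)$ is bounded and equicontinuous.

If $\mu_i\to\mu$, every limit point of $u_{\mu_i}$ is a distributional solution with continuous gradient. It equals $u_\mu$ by Lemma 6. Also, (A$_2$) implies by interpolation that $D_pH$ is jointly continuous. Hence the map

$$
\mu\mapsto b_\mu:=D_pH(x,Du_\mu,\mu(t))
$$

is continuous and bounded for the uniform norm.

Let $\mathcal K\subset C([0,T];\mathcal P)$ be the set of curves satisfying the Hölder bound of Lemma 13(a) for the drift bound $\sup_\mu\|b_\mu\|$. It is compact and convex. Let $\Phi(\mu)\subset\mathcal K$ be the set of solutions of (15) with drift $b_\mu$. These sets are nonempty and convex, and $\Phi$ has closed graph.

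The Kakutani–Fan–Glicksberg theorem gives $m\in\Phi(m)$, and $(u_m,m)$ solves (1). Any solution $(u,m)$ has $u=u_m$, so it is shock-free. ∎

**Proof of Theorem 2.** Since (S) implies (UV), $u$ is the time-reversed limit of the functions $u_n$ of Lemma 7 with $\mu=m$. Proposition 11 bounds $D^2u_n$.

(a) Let $3\le l\le k$, and suppose the derivatives of $u_n$ of order less than $l$ are bounded. Differentiating the equation $l$ times gives $|\mathcal LD^lu_n|\le C(1+|D^lu_n|)$. By (5) and induction, $u(t)$ is bounded in $W^{k,\infty}$.

Then $b_m(t)$ is bounded in $W^{k-1,\infty}$, and Lemma 13(c) applies. If $k\ge5$, compactness gives $u,m,b_m\in C([0,T];C^2)$. The equations then show that $\partial_tu$ and $\partial_tm$ are continuous.

(b) Apply Lemma 12 to $f=\partial_iu_n$. By (6) and Proposition 11, the drift, the right-hand side and $f$ itself are uniformly Lipschitz in $x$. Hence $u(t)$ is bounded in $C^{2+\alpha}$, and $b_m(t)$ in $C^{1+\alpha}$.

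The operator $L^*$ satisfies (S) with the reflected segments. Let $\hat m$ be the smooth solution of (15) with $b_m$ and $m_0$ mollified. Then $\|\hat m\|\le C$. Lemma 12, applied to (16) without the added viscosity, gives $[D\hat m]_\alpha\le C(1+\|D\hat m\|)$. The interpolation inequality $\|D\hat m\|\le\eta[D\hat m]_\alpha+C_\eta\|\hat m\|$ now bounds $\hat m(t)$ in $C^{1+\alpha}$. The bound passes to the limit $m$. ∎

**Proof of Theorem 3.** Let $T\le1$. The constants in (5) and (6), and the bound $R$, are independent of $L$. Put $K=1+\sup_\mu\|D^2g\|$. As long as $|D^2u_n|\le K$, (5) and (6) give

$$
|D^2u_n(t)|\le K-1+C(1+K^2)t .
$$

So $\|D^2u_n\|\le K$ if $T$ is small. This bound replaces Proposition 8 in the proof of Theorem 1(a). Thus a solution exists, and every solution has $u=u_m$.

Let $(u,m)$ and $(\tilde u,\tilde m)$ be two solutions, and put $\delta=\sup_t\mathbf d_1(m(t),\tilde m(t))$. For the corresponding approximations, $q=Du_n-D\tilde u_n$ satisfies

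$$
\mathcal Lq=D_x\tilde h_n(t,x,D\tilde u_n)-D_xh_n(t,x,Du_n)+D^2\tilde u_n\big[D_p\tilde h_n(t,x,D\tilde u_n)-D_ph_n(t,x,Du_n)\big].
$$

Therefore $|\mathcal Lq|\le C(|q|+\delta)$ and $\|q(0)\|\le C\delta$. By (5), $\|q\|\le C\delta$, and so $\|b_m-b_{\tilde m}\|\le C\delta$. Lemma 13(b) gives $\delta\le CT\delta$. For small $T$ this forces $m=\tilde m$, and then $u=\tilde u$. ∎

## 6. Shocks and sharpness

We use the familiar fact that the Burgers nonlinearity dissipates no energy on continuous functions of bounded variation. Without shocks, the noise must therefore supply all the dissipation.

**Proposition 14.** *There are $\eta_0,C>0$, depending only on $d$, with the following property. Let $L$ be any Lévy operator, and let $f$ be continuous with $\sup_t\|f(t)\|_{C^2}\le\eta_0$. Let $U$ be a viscosity solution on $[0,1]\times\mathbb T^d$ of*

$$
\partial_tU-LU+\tfrac12|DU|^2=f,\qquad U(0)=\cos2\pi x_1,
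$$

*with $DU$ continuous. Then*

$$
\|DU\|\le C,\qquad\|D^2U^\rho(t)\|_{L^1}\le C,\qquad\|\partial_iU\|\le\|\partial_if\|\quad(i\ge2),\tag{17}
$$

*and*

$$
\mathcal D:=\liminf_{\rho\to0}\int_0^1\!\!\int_{\mathbb T^d}\Gamma(\partial_1U^\rho)\,dx\,dt\ \ge\ 1.\tag{18}
$$

*Proof.* Take $\eta_0\le1$. By Lemma 6, $U^\rho$ is a classical solution up to a uniform error $o(1)$. We apply classical comparison and then let $\rho\to0$.

Comparison with functions of $t$ gives $U\ge-1-\eta_0$. Comparison with translates gives $\|\delta_zU\|\le\|\delta_zU(0)\|+\|\delta_zf\|$, which proves the first and third bounds in (17).

By convexity of $|p|^2$, the average $\frac12(U^\rho(\cdot+z)+U^\rho(\cdot-z))$ is a subsolution up to an error $C|z|^2+o(1)$. Comparison gives $\delta_zU+\delta_{-z}U\le C|z|^2$. Hence $D^2U^\rho\le CI$. Since $\int\Delta U^\rho=0$, the second bound in (17) follows.

Let $w=\partial_1U$. Mollify the equation, differentiate in $x_1$, multiply by $2w^\rho$ and integrate. Since $\int(w^\rho)^2\partial_1w^\rho=0$, we get

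$$
\frac d{dt}\int(w^\rho)^2=\int\partial_1w^\rho\,\big[(|DU|^2)^\rho-(w^\rho)^2\big]-\int\Gamma(w^\rho)+2\int w^\rho\,\partial_1f^\rho .
$$

Because $DU$ is continuous, the bracket converges uniformly to $\sum_{i\ge2}|\partial_iU|^2\le C\eta_0$. Using (17) and $\int w(0)^2=2\pi^2$, we obtain

$$
\int w(t)^2\ge2\pi^2-\mathcal D-C\eta_0\qquad(0\le t\le1).
$$

On the other hand, integrating the equation itself gives

$$
\int_0^1\!\!\int|DU|^2=-2\int U(1)+2\int_0^1\!\!\int f\le2+4\eta_0 .
$$

Thus $\mathcal D\ge2\pi^2-2-C\eta_0\ge1$ when $\eta_0$ is small. ∎

**Proof of Theorem 1(b).** Suppose $(u,m)$ is a shock-free solution and $N\ge1/T$. Put

$$
U(t,x)=N^{-1}u(T-t/N,x),\qquad0\le t\le1 .
$$

For large $N$, this function satisfies the hypotheses of Proposition 14 with the operator $N^{-1}L$ and with $f=N^{-2}F(x,m(T-t/N))$. For $w=\partial_1U$, (17) gives

$$
\int_{\mathbb T^d}|\delta_zw^\rho|^2\,dx\le\|\delta_zw\|\,\|\delta_zw^\rho(t)\|_{L^1}\le C\,\|\delta_zw\|\min(1,|z|).\tag{19}
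$$

In case (i), (18) and (19) imply

$$
1\le\frac CN\int\min(1,|z|)\,\nu(dz).
$$

The integral is finite, so this fails for large $N$.

In case (ii), (17) shows that $U$ depends only on $(t,x_1)$. Since $\sigma_i\cdot e_1=0$, the Gaussian part of $\Gamma(w^\rho)$ vanishes. Also (19) holds with $|z_1|$ in place of $|z|$. The same contradiction follows. ∎

**Proof of Corollary 4.** If $\int_0^1r\ell(r)\,dr<\infty$, apply Theorem 1(b)(i) with $F=0$.

Otherwise let $\theta$ have law $\Sigma$, and take $Y_j=\Theta_j=\theta/2$. The matrix $\mathbb E\,\theta\theta^{\mathsf T}$ is positive definite. On $[r_j/2,r_j]$ we have $\ell\ge2^{-q}\ell(r_j)$, so $\nu\ge\sum a_j\pi_j$ with $a_j=c\,r_j\ell(r_j)$. For $j\ge1$ we have $\ell\le2^q\ell(r_j)$ on $[r_j,2r_j]$. Hence

$$
\sum_jr_ja_j\ge c'\int_0^1r\ell(r)\,dr=\infty .
$$

So (S) holds, and Theorems 1(a) and 2(a) apply. ∎

**Proof of Corollary 5.** The gradient $D_xH_0(\cdot,p)$ vanishes at a maximum point of $H_0(\cdot,p)$. Therefore

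$$
|D_xH_0|\le C(1+|p|^\gamma)\le\lambda\,(p\cdot D_pH_0-H_0)+C,
$$

and (A$_2$) holds. Parts (b) and (c) follow from Theorems 1(b)(i) and 3.

For $s=1/2$ we have $\ell(r)=cr^{-2}$, so (S) holds with $r_ja_j$ constant. By Theorems 1(a) and 2(b), solutions exist and $(u(t),m(t))$ is bounded in $C^{2+\alpha}\times C^{1+\alpha}$.

The operator $(-\Delta)^{1/2}$ maps $C^{1+\beta}$ boundedly to $C^\beta$ for $0<\beta<1$. So $\partial_tu$ and $\partial_tm$ are bounded. By interpolation, $t\mapsto(u(t),m(t))$ is Hölder continuous into $C^{2+\beta}\times C^{1+\beta}$ for $0<\beta<\alpha$. Also $F[m(t)]$ is Lipschitz in $t$. Hence every term in (1) is Hölder continuous in $(t,x)$. ∎

**Remark 15 (the bound is optimal at order one).** Take $L=-\epsilon(-\Delta)^{1/2}$ and $f=0$ in Proposition 14, and put $K=\|D^2U\|$. Here $a_j=c\epsilon2^j$, so Proposition 11 gives $K\le e^{C/\epsilon}$ for $\epsilon\le1$. Conversely, (18) and (19) give

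$$
1\le C\epsilon\int\min(1,K|z|)\min(1,|z|)\,\frac{dz}{|z|^{d+1}}\le C\epsilon\log(2+K).
$$

Hence $e^{c/\epsilon}\le K\le e^{C/\epsilon}$ for small $\epsilon$.

**Remark 16 ((UV) alone gives no second derivative bound).** Let $d=1$ and $z_i=2^{-3^i}$ for $i\ge1$. Let $L$ jump by each of $\pm z_i$ at rate $1/z_i$. Then (UV) holds.

Solve (3) on $[0,1]$ with $h=p^2/2$ and $g_i=z_i^2\cos(2\pi x/z_i)$. These data are bounded in $C^2$. By uniqueness, the solution $u_i$ is $z_i$-periodic, so the jumps $z_l$ with $l\le i$ do not act on it.

Thus $U=z_i^{-2}u_i(t,z_ix)$ satisfies the hypotheses of Proposition 14 with $f=0$, for a Lévy measure of second moment $2z_i^{-2}\sum_{l>i}z_l\le4z_i$. Then (18) gives $1\le4z_i\|\partial_x^2u_i\|^2$. So $\|\partial_x^2u_i\|\to\infty$, although the data stay bounded in $C^2$.
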